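# Voronoi's conjecture beyond 3-irreducible tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ordine proved Voronoi's conjecture for parallelohedra that have neither prisms nor cubes among their dual 3-cells. We show that cubes need not be excluded. Prisms may be allowed as well, apart from two specific patterns in which prisms with different axes meet. By another method we prove the conjecture for parallelohedra with no pyramids among their dual 3-cells. We also show that every dual 4-cell of every parallelohedral tiling has a canonical scaling.

## 1. Introduction

A *parallelohedron* is a convex polytope $P\subset\mathbb R^d$ that tiles space by translations. We take $P=-P$ and use the face-to-face tiling $\{P+\lambda:\lambda\in\Lambda\}$, where $\Lambda$ is a lattice. Voronoi conjectured that $P$ is an affine image of the Dirichlet–Voronoi cell of a lattice.

If $G$ is a face of the tiling of codimension $k$, its *dual $k$-cell* is $\{\lambda:G\subset P+\lambda\}$. Delone [D] showed that every dual 3-cell is the vertex set of a tetrahedron, an octahedron, a *pyramid* over a parallelogram, a triangular *prism*, or an affine *cube*.

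**Previous results.** The conjecture is known in the following cases:

- $d\le4$ (Delone [D]) and $d=5$ (Garber [G]);
- zonotopes (Erdahl [E]), and parallelohedra that are sums of a Voronoi cell and a segment (Magazinov [M]);
- all dual $d$-cells are simplices (Voronoi [V]);
- all dual 2-cells are triangles (Zhitomirskii [Z]);
- no dual 3-cell is a prism or a cube, the *3-irreducible* case (Ordine [O]).

There are also sufficient conditions in terms of global homology groups attached to $P$ [GGM, DGM]. To my knowledge, Ordine's theorem is the strongest known result whose hypothesis is a local condition on the combinatorics of dual cells.

**New results.** A *direction* is a pair $\pm w$ such that $P\cap(P+w)$ is a facet. The *axis* of a prism is the direction of its three parallel edges. Write $v\to w$ if some prism has axis $w$ and its triangles have a side of direction $v$. The *crossing graph* has the directions as vertices, with $v$ and $w$ joined when both $v\to w$ and $w\to v$. Thus its edges record parallelograms shared by two prisms with different axes.

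**Theorem A.** *Voronoi's conjecture holds for $P$ if both of the following hold:*

- **(H1)** *any two prisms that each share a parallelogram with the same cube have the same axis;*
- **(H2)** *the crossing graph has no cycle.*

*In particular, it holds if there are no prisms, or if all prisms have the same axis.*

**Theorem B.** *Voronoi's conjecture holds for $P$ if no dual 3-cell is a pyramid.*

**Theorem C.** *For every parallelohedron, in any dimension, every dual 4-cell has a canonical scaling.*

Ordine's theorem says that a counterexample must have a prism or a cube. Theorems A and B say that it must have a pyramid and also prisms with different axes, arranged so as to violate (H1) or (H2). Theorem C extends the classical statement for dual 3-cells. Ordine treated dual 4-cells in 3-irreducible tilings, partly by computer; no computer is used here. I do not settle the full conjecture, or the 4-irreducible case proposed in [O].

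The hypothesis of Theorem A is strictly weaker than Ordine's. The Voronoi cell of the lattice $D_d^*$ is $\{|y_i|\le\frac12,\ \sum|y_i|\le\frac d4\}$. Each of its dual cells is the vertex set of one coordinate cube, or of two coordinate cubes with no common direction. So it has no prisms, but it has cubes when $d\ge7$. Its product with a segment has both and satisfies (H1) and (H2).

**Credit for methods.** Patching local scalings is Voronoi's method, formalized in [RR]. Lemma 1(a), Lemma 4, the cutting of octahedra in Lemma 5 and the ten-point configuration in §3 come from [O]; we prove everything we need about them. Section 6 is modelled on the Bochner method for mixed volumes of Shenfeld and van Handel [SvH].

## 2. Dual cells and scalings

We say *cell* for dual cell, and call $k$ its *rank*. Cells of rank 0 and 1 are *vertices* and *edges*. The map $D\mapsto G(D)=\bigcap_{a\in D}(P+a)$ is an inclusion-reversing bijection from cells to faces. A nonempty intersection of cells is a cell.

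The reflections $y\mapsto\lambda-y$, $\lambda\in\Lambda$, preserve the tiling. So the centre of a centrally symmetric cell $D$ lies in the relative interior of $G(D)$, and distinct cells have distinct centres.

Let $D$ have rank $k$. Near a relative interior point of $G(D)$, the tiling is the product of $\operatorname{aff}G(D)$ with a complete fan in $\mathbb R^k$. This fan cuts out a decomposition of $S^{k-1}$, the *link* of $D$, whose faces correspond to the proper subcells of $D$. The dual regular cell decomposition of $S^{k-1}$ is denoted $\partial D$.

For a facet $F_w=P\cap(P+w)$, let $n_w$ be the linear functional with $n_w(w)=1$ and $F_w=P\cap\{n_w=\frac12\}$. The *directions of a cell* are those of its edges. Put
$$A\times w=A\cup(A+w),\qquad D_w=D\cap(D-w).$$

We write canonical scalings logarithmically. A *scaling* of a cell, or of the tiling, is a real function $x$ on its edges such that:

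- opposite sides of each parallelogram subcell have equal values;
- $\sum_{i=1}^3\exp(x_i)\,n_{u_i}=0$ for each triangle subcell with side vectors $u_1+u_2+u_3=0$, where $x_i$ is the value on the side $u_i$.

A scaling of a triangle is unique up to an additive constant. Hence scalings, if they exist, form an affine space over the space of *gauges*. A gauge is a function that is constant on each triangle and equal on opposite sides of each parallelogram.

We use two classical facts.

- **(F1)** Cells of rank 2 are triangles and parallelograms, and cells of rank 3 are of the five types above. Their subcells are their faces, and they all have scalings ([D]; see [O, §4.2]).
- **(F2)** Voronoi's conjecture holds for $P$ if and only if the tiling has a scaling ([V, DG]; see [GGM, §2]).

**Lemma 1.** *Let $D$ be a cell.*

(a) *Every centrally symmetric subset of $D$ lies in a centrally symmetric subcell with the same centre. In particular, any two vertices are opposite in some centrally symmetric subcell.*

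(b) *Let $\{a,a+w\}$ be an edge of $D$, and put $\phi_w(y)=n_w(y-a)$. Then $0\le\phi_w\le1$ on $D$. The value 0 is taken exactly on $D_w$, and the value 1 exactly on $D_w+w$.*

*Call these two sets the* levels, *and the other vertices* $w$-middle. *A direction $w$ of $D$* splits *$D$ if there are no $w$-middle vertices.*

(c) *If $w$ splits $D$, the subcells of $D$ are the sets $A$, $A+w$ and $A\times w$, for subcells $A$ of $D_w$. The rank of $A\times w$ is one more than that of $A$.*

(d) *If the direction $w$ does not split $D$, then every edge of $D$ of direction $w$ lies in a triangle of $D$.*

*Proof.* Let $o$ be a relative interior point of $G=G(D)$.

(a) If $c$ is the centre, take $D\cap(2c-D)$.

(b) For $b\in D$ we have $o-b\in P$ and $n_w(o-b)=\frac12-\phi_w(b)$. This lies in $[-\frac12,\frac12]$. It equals $\pm\frac12$ exactly when $o\in P+b\pm w$.

(c) The tiles of the two levels lie on opposite sides of a hyperplane through $o$. So the facets $F_w+b$, $b\in D_w$, cover a neighbourhood of $o$ in that hyperplane. The columns $F_w+b-[0,1]w\subset P+b$ therefore cover a half-neighbourhood of $o$, and likewise on the other side. Near $o$, the tiling is thus the product of a tiling of the hyperplane with two half-lines.

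(d) Suppose the edge $\{0,w\}$ lies in no triangle of $D$. The ridges of $P$ between $G$ and $F_w$ then correspond to parallelograms $\{0,v\}\times w$, with $n_v(w)=0$ and $v\in D_w$. Near $o$, the inequalities $n_w\le\frac12$ and $n_v\le\frac12$ define the column $F_w-[0,1]w\subset P$. So $F_w$ and these $F_v$ are all the facets of $P$ through $G$.

Given $p\in D$, take a symmetric subcell $S$ in which $0$ and $p$ are opposite. If $w\in S$, then $p-w\in S$. Otherwise $G(S)$ is an intersection of facets $F_v$, so $S\subset D_w$. In both cases $p$ is not $w$-middle. ∎

By (c), if $w$ splits $D$, then a scaling of $D_w$ extends to $D$. In that case every gauge is constant on the edges of direction $w$, and the indicator function of these edges is a gauge.

By (c) and (d), a cell without triangles is the vertex set of a parallelepiped, and its subcells are its faces. We call such a cell, of any rank, a *box*.

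Let $Q\ni0$ be a box, and let $W$ be its set of edge vectors at 0. Then $n_w(w')=0$ for distinct $w,w'\in W$. Put
$$C=G(Q),\qquad H=\operatorname{aff}C=\{n_w=\tfrac12\text{ for all }w\in W\},\qquad V=\operatorname{span}W.$$
Let $\pi$ be the projection onto $H$ along $V$.

**Lemma 2.**

(a) *For every direction $t$ that is not a direction of $Q$, we have $\sum_{w\in W}|n_t(w)|<1$.*

(b) *For $y\in C$, the flat $y+V$ is tiled by the parallelepipeds $y+\lambda-\operatorname{conv}Q\subset P+\lambda$, with $\lambda\in\mathbb ZW$. Every tile meets each of them in a possibly empty face.*

(c) *If $p$ belongs to a cell containing $Q$, then $(P+p)\cap H$ contains a translate of $C$.*

*Proof.* The points $\frac12\sum\pm w$ are the centres of the translates of $Q$ that contain 0. They lie in the relative interiors of the corresponding faces of $P$, and so on no facet other than the $F_{\pm w}$. This gives (a).

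Convexity gives $C-\operatorname{conv}Q\subset P$. Since the tiling is face-to-face, (b) follows. For (c), Lemma 1(b) gives $\sum n_w(p)w\in\operatorname{conv}Q$, so the translate $C+p-\sum n_w(p)w$ works. ∎

By Lemma 2(a), if $w$ is a direction of a cell $D$, then

$$\text{a parallelogram of $D$ without direction $w$ meets at most one level of $w$.}\tag{1}$$

### Patching

Let $M$ be either the link of a cell of rank $m+1$, or the whole tiling, with $m=d$. Assume $m\ge3$. Faces of $M$ of dimensions 0, 1 and 2 are called *nodes*, *arcs* and *polygons*. We identify them with their cells, which have ranks $m$, $m-1$ and $m-2$.

A *system* is a choice of a scaling $x_A$ of every node $A$. If the arc $E$ is oriented from $A$ to $B$, its *jump* $j_E=(x_B-x_A)|_E$ is a gauge on $E$. For every polygon $R$ and every edge $e\subset R$, telescoping around $R$ gives
$$\sum_{E\text{ arc of }R}j_E(e)=0.\tag{2}$$

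**Lemma 3.** *If every jump of some system is a constant function, then the cell, or the tiling, has a scaling.*

*Proof.* By (2), the constants form a 1-cocycle on the simply connected complex $M$. After adding a constant to each $x_A$, all jumps vanish. Every face of $M$ has a connected graph, so the $x_A$ now agree on all common edges. ∎

## 3. Proof of Theorem C

Let $D$ have rank 4, and put $G=G(D)$. By (F1) and Lemma 1(c), we may assume that no direction splits $D$. "Parallelogram" means parallelogram subcell of $D$.

**Lemma 4.** *Two parallelograms with no common direction have exactly one common vertex.*

*Proof.* Let them be $\Pi$ and $\Pi'$, with edge vectors $u,v$ and $u',v'$ spanning planes $V$ and $V'$. By Lemma 2(a), the matrix $(n_a(b))$ indexed by these four vectors is strictly diagonally dominant. So they form a basis of $\mathbb R^d$ modulo the direction space of $G$. In particular, there is at most one common vertex.

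The full-dimensional convex sets $G(\Pi)+V$ and $G(\Pi')+V'$ both contain $G$. A hyperplane separating them would be parallel to $G$, $V$ and $V'$, which is impossible. So their interiors meet. By Lemma 2(b), the affine lattices generated by $\Pi$ and $\Pi'$ then have a common point $\lambda$.

Let $r$ and $r'$ be the $\ell^\infty$-distances from $(\phi_u,\phi_v)(\lambda)$ and $(\phi_{u'},\phi_{v'})(\lambda)$ to $[0,1]^2$. Write $\lambda=y+\alpha u'+\beta v'$ with $y\in\operatorname{conv}\Pi'$ and $|\alpha|,|\beta|\le r'$. Lemmas 1(b) and 2(a) give $r\le\theta r'$ for some $\theta<1$. Symmetrically, $r'\le\theta' r$ with $\theta'<1$. Hence $r=r'=0$ and $\lambda\in\Pi\cap\Pi'$. ∎

**Lemma 5.** *For every direction $w$ of $D$, the cell $D_w$ has rank at most 2. If $D_w$ is a triangle and at least two parallelograms have direction $w$, then either $D_w\times w$ is a cell, or $D$ has only two parallelograms.*

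*Proof.* Let $L\subset D_w$ be a cell of rank 2. For each edge $e$ of $L$, the set $e\times w$ lies in a symmetric subcell with the same centre. This subcell is not $D$, since otherwise $D_w$ would have the same centre as $e$. By (F1), $e\times w$ is therefore a parallelogram or an equator of an octahedron.

Cut each such octahedron of $\partial D$ along this equator. Its two apexes are $w$-middle. In the resulting decomposition of $S^3$, the 2-cells $L$, $L+w$ and $e\times w$ form a 2-sphere, which separates $S^3$ into two open sides.

Suppose one side contains no vertex. The 3-cell on that side adjacent to some $e\times w$ has all its vertices in $L\times w$. So it is not half of an octahedron, and $w$ splits it. It must be $L\times w$.

Thus, if $L\times w$ is not a cell, both sides contain vertices. Two vertices on opposite sides lie in no common cell of the cut decomposition. By Lemma 1(a),

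$$\text{they are opposite in a central symmetry of $D$, or are the apexes of a cut octahedron.}\tag{3}$$

Suppose $D_w$ has rank 3, and take $a\in D_w\setminus L$. The vertices $a$ and $a+w$ lie on the same side and are not $w$-middle. By (3), a vertex on the other side would be opposite to both, which is impossible. So every $L\times w$ is a cell. These cells, with $D_w$ and $D_w+w$, form a mod 2 cycle and hence fill $\partial D$. Then $w$ splits $D$, a contradiction. This proves the first claim.

Now let $L=D_w$ be a triangle, suppose two of the sets $e\times w$ are cells, and suppose $L\times w$ is not. The cell $D$ is not symmetric, since $D_w$ is not. At most one octahedron was cut. By (3), exactly one was, and $D=(L\times w)\cup\{p,q\}$, where $p,q$ are its apexes.

By (1), a parallelogram without direction $w$ has at most two vertices in $L\times w$, so it contains $p$ and $q$. This is impossible, because the smallest cell containing $p$ and $q$ is the octahedron. ∎

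### The obstruction

Choose a system on the link of $D$, and orient the link. A vertex $a\in D$ corresponds to a 3-dimensional face of the link. Its polygons are the edges of $D$ at $a$, and we give them the boundary orientation.

Let $L\ni a$ be a cell of rank 2, with edges $e,e'$ at $a$. Orient the arc $L$ as in the boundary of the polygon $e$, and put
$$\rho_L(a)=j_L(e)-j_L(e').$$
Exchanging $e$ and $e'$ also reverses the arc, so this is well defined. Summing (2) over the edges at $a$ gives $\sum_{L\ni a}\rho_L(a)=0$.

For triangles, $\rho_L=0$. For a parallelogram $\Pi$, the function $\rho_\Pi$ takes opposite values at adjacent vertices, because the polygon $e$ receives opposite orientations from its two ends. Moreover, $\rho_\Pi=0$ exactly when $j_\Pi$ is constant.

Call a family of such alternating functions, one on each parallelogram, a *relation* if their sum vanishes at every vertex. Then $\rho$ is a relation. By Lemma 3, it suffices to find a system with $\rho=0$.

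**Case 1: $D$ has at most two parallelograms.** Each has a vertex not in the other, so every relation is zero.

**Case 2: some $D_w$ is a parallelogram.** Let its directions be $u,v$, and put $Q=D_w\times w$. By Lemma 5, $D_u$ and $D_v$ are also faces of the parallelepiped $Q$. So the parallelograms having a direction $u$, $v$ or $w$ are exactly the six faces of $Q$. By Lemma 4, any other parallelogram would meet both $D_w$ and $D_w+w$, contrary to (1).

Let $\chi$ be the alternating sign function on $Q$. A relation has the form $\rho_\Pi=c_\Pi\chi|_\Pi$, where opposite faces have equal coefficients and the three coefficients sum to zero.

If $Q$ is a cell, changing $x_Q$ on the edges of one direction changes exactly two of the three coefficients. So we can make $\rho=0$.

Otherwise, by Lemma 1(a) and (F1), $D$ is symmetric about the centre of $Q$. Choose the system invariant under this symmetry. The symmetry preserves the orientation of $S^3$, so it preserves $\rho$. It also reverses $\chi$. Hence all $c_\Pi$ vanish.

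Outside Cases 1 and 2, Lemma 5 gives:

$$\text{two parallelograms with a common direction $w$ are faces of a prism cell $D_w\times w$.}\tag{4}$$

**Case 3: there is such a prism $T\times w$.** Every other parallelogram has a direction of $T$. Otherwise it would meet all three lateral faces by Lemma 4, within one level by (1), and so would contain an edge of that level. By (4), it therefore lies in a prism $D_v\times v$, where $v$ is a direction of $T$.

Suppose this happens for at most one $v$. Then all parallelograms lie in one prism, or in two prisms with a common face. In each prism, two unshared lateral faces meet in an edge that lies in no other parallelogram. Change the scaling of the prism on its axis so that $\rho$ vanishes on one of these two faces. It then vanishes on the other as well. Only one parallelogram remains, so $\rho=0$.

Suppose it happens for two directions. Write $T=\{0,v_1,v_2\}$ and $D_{v_i}=\{0,w,p_i\}$. Then $n_w(v_i)=0$ and $0<n_w(p_i)<1$. We claim that $p_1=p_2$. Compare the parallelograms $\{0,p_1\}\times v_1$ and $\{w,p_2\}\times v_2$.

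- If they have a common direction, then $p_1=w-p_2$. So $n_{v_2}(p_1)=0$ and $p_1\in D_{v_2}$, which gives $p_1=p_2$.
- Otherwise they have a common vertex, necessarily $w$-middle. Then $\{0,p_1\}\times v_1$ and $\{0,p_2\}\times v_2$ share this vertex and 0. They therefore share an edge at 0, and again $p_1=p_2$.

Put $T'=\{0,w,p_1\}$. By (4), $T+e'$ is a prism cell for each side $e'$ of $T'$. By (4) again, so is $e+T'$ for each side $e$ of $T$. These six prisms form a mod 2 cycle, so they fill $\partial D$. Scalings of $T$ and $T'$, extended by translation, give a scaling of $D$.

**Case 4: no two parallelograms have a common direction.** Any two then have exactly one common vertex. We show that there is no nonzero relation.

Otherwise, take an integer relation $\rho$ with coprime values. Let $\mathcal R$ be the set of parallelograms on which it is odd, and put $N=|\mathcal R|$. The *degree* of a vertex is the number of members of $\mathcal R$ containing it. All degrees are even.

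The degrees of the vertices of a parallelogram $\Pi$ sum to $N+3$ if $\Pi\in\mathcal R$, and to $N$ otherwise. So $N$ is odd and $\mathcal R$ contains every parallelogram.

Degrees are at most 4. Indeed, let $a\in\Pi$. Another vertex of $\Pi$ lies in a second parallelogram, which avoids $a$. The parallelograms through $a$ meet it in distinct vertices.

If a parallelogram has $h$ vertices of degree 4, then $N=5+2h$, so $h$ is the same for all of them. There are $Nh/4$ vertices of degree 4. Since $N$ is odd, $h\in\{0,4\}$.

If $h=4$, there are 13 parallelograms on 13 vertices. The Gram matrix of their alternating $\pm1$ functions has even diagonal and odd off-diagonal entries, so its rank modulo 2 is 12. But these functions are orthogonal to all affine functions, so they span a space of dimension at most 10. This is a contradiction.

So $h=0$. There are five parallelograms $\Pi_i$ and ten vertices $a_{ij}=\Pi_i\cap\Pi_j$. Let $i$ beat $j$ if $\rho_{\Pi_i}(a_{ij})>0$. This is a regular tournament on five vertices, which is unique. So we may index by $\mathbb Z/5$ in such a way that $i$ beats $i+1$ and $i-2$.

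Put $y_i=a_{i-1,i+1}$. The parallelogram equations read $a_{i,i+1}+y_{i-1}=a_{i-1,i}+y_{i+1}$. Thus $a_{i,i+1}-y_i-y_{i+1}$ is independent of $i$. After a lattice translation it is zero, and
$$\Pi_i=\{y_{i-1},y_{i+1}\}\times y_i .$$

Since $G$ has codimension 4, some nontrivial combination $\sum c_iy_i$ is parallel to $G$. It is annihilated by $n_t$ for every direction $t$ of $D$. We may assume $s=\sum c_i\ge0$.

First take $t=y_0$. Put $\gamma=n_t(y_1)=n_t(y_{-1})$, $\alpha=\phi_t(y_2)$ and $\beta=\phi_t(y_{-2})$. These are nonnegative by Lemma 1(b), since $\phi_t(y_0)=1-\gamma$. Lemma 2(a) for $\Pi_2$ gives $\alpha+\beta<1-\gamma$. Also
$$\gamma s+(1-\gamma)c_0+\alpha c_2+\beta c_{-2}=0.\tag{5}$$

Next take $t=y_1-y_{-1}$, and put $r=\phi_t(y_0)\in[0,1]$. Then $n_t(y_0)=0$, $n_t(y_1)=1-r$ and $n_t(y_{-1})=-r$. Lemma 1(b) at $y_1+y_2$ and $y_{-1}+y_{-2}$ gives $n_t(y_2)\le0\le n_t(y_{-2})$. Lemma 2(a) for $\Pi_1$ and $\Pi_{-1}$ gives $|n_t(y_2)|<r$ and $n_t(y_{-2})<1-r$. Hence $0<r<1$, and for some $\alpha',\beta'\in[0,1)$,
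$$(1-r)(c_1+\alpha'c_{-2})=r(c_{-1}+\beta'c_2).\tag{6}$$

Put $b_k=c_{2k}$. The cyclic shifts of (5) and (6) give, for every $k$:

1. If $b_k>0$, then $b_k+b_{k-1}<0$ or $b_k+b_{k+1}<0$.
2. For some $\alpha',\beta'\in[0,1)$, the numbers $b_k+\beta'b_{k-1}$ and $b_{k+1}+\alpha'b_{k+2}$ have the same sign.

By the first property, the largest $|b_k|$ occurs at a negative entry. Normalize so that $b_0=-1$ and all $|b_k|\le1$.

By the second property, $b_1+\alpha'b_2<0$. So either $b_1+b_2<0$, or $b_1<0<b_2$. In both cases $b_1+b_2<1$. The same holds with $b_4,b_3$ in place of $b_1,b_2$.

Now $s\ge0$ says that $(b_1+b_2)+(b_3+b_4)\ge1$, so both brackets are positive. Then $b_2,b_3>0$ and $b_1+b_2>0$. This contradicts the first property for $k=2$, and proves Theorem C. ∎

## 4. A potential lemma

Let $M$ be as in §2, with $m\ge4$. Let $\Gamma$ be the group generated by the point reflections of the tiling that preserve $M$. For the link of a cell $D$, it has order 2 if $D$ is symmetric and is trivial otherwise.

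Let $Q$ be an edge or a parallelogram, with set of directions $W$. A cell is *$W$-split* if every $w\in W$ is a direction of it and splits it. We write $\delta$ for the coboundary operator of $M$.

**Lemma 6.** *Let $z$ be a $\Gamma$-invariant real 1-cochain on $M$ that vanishes on all arcs that are not $W$-split. Suppose $\delta z(R)=0$ for every $W$-split polygon $R$. Then there is a $\Gamma$-invariant function $g$ on the nodes, vanishing on all nodes that are not $W$-split, such that $z=\delta g$ on all $W$-split arcs.*

*Proof.* Assume $0\in Q$, and use the notation of Lemma 2. In the case of a link we may assume $Q\subset D$, and then all $W$-split faces lie in $H$. In the case of the tiling, each $W$-split face lies in exactly one lattice translate of $H$. In both cases it suffices to construct $g$ on $H$, invariant under the stabilizer of $H$ in $\Gamma$.

Let $\Lambda_W=\{\lambda\in\Lambda:n_w(\lambda)\in\mathbb Z\text{ for all }w\in W\}$. Call the other lattice points, and their tiles, *outer*. Let $Y$ be the part of $H$ covered by outer tiles. It is a subcomplex of the decomposition that the tiling induces on $H$.

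A tile $P+\lambda$ with $\lambda\in\Lambda_W$ can meet $H$ only inside its facets of direction $w$, for each $w\in W$. Together with Lemma 1(b), this shows that the faces of the decomposition not contained in $Y$ are exactly the $W$-split faces in $H$.

If $y\in H\setminus Y$, Lemma 2(b) shows that a tile meeting $y+V$ also meets $y+\mathbb ZW$, and so is not outer. Hence
$$\pi(P+p)\subset Y\quad\text{for every outer }p.\tag{7}$$

Extend $z$ by zero on $Y$. This is a cocycle on $H\cap M$, which is an affine space or a sphere of dimension $m-|W|\ge2$. So it equals $\delta g$ for some $g$, and $g$ is constant on each component of $Y$ in $M$.

For a reflection $\gamma\in\Gamma$ preserving $H$, the function $g\circ\gamma-g$ is constant. It is zero because $\gamma^2=1$. Such reflections generate the stabilizer of $H$, so $g$ is invariant. It remains to show that $g$ takes only one value on $Y$, for we can then subtract that value.

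*The case of the tiling.* For outer $p$, let $g(p)$ be the value on the connected set in (7). Adjacent outer tiles have the same value, and $g(p\pm w)=g(p)$ for $w\in W$.

Reflection in the centre of $Q$ gives $g(-p)=g(p)$. For $\mu\in\Lambda_W$, translation by $\mu-\sum n_w(\mu)w$ preserves $H$, so $g(p+\mu)=g(p)$.

Follow a chain of adjacent tiles from $p$ until it first reaches $\Lambda_W$. This shows that $g(p)=g(s)$ for some outer facet vector $s$. Now let $s,t$ be outer facet vectors. If $s+t$ is outer, then $g(s)=g(s+t)=g(t)$. Otherwise $g(s)=g(-t)=g(t)$.

*The case of a link.* Let $o$ be a relative interior point of $G=G(D)$. For outer $p\in D$, project the tangent cone of $P+p$ at $o$ by $\pi$. The image is a full-dimensional convex cone in $H$, with $\pi(p)$ in its interior. By (7), it cuts out a connected subset of $Y$ in the link, and these subsets cover $Y$ there. Let $g(p)$ be the value on this subset.

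We have $g(p\pm w)=g(p)$ whenever $p\pm w\in D$. So, to compare $g(p)$ and $g(q)$, we may assume that $n_w(p)<1$ and $n_w(q)>0$ for all $w\in W$.

The midpoint $c=(p+q)/2$ lies in both tiles. If $\pi(c)\notin\operatorname{aff}G$, the two projected cones meet in the link, so $g(p)=g(q)$.

Otherwise $c\in\operatorname{aff}G+\sum\mu_ww$ for some real $\mu_w$. Both tiles then contain $o+\varepsilon\sum\mu_ww$ for small $\varepsilon>0$. By Lemma 2(b), $\mu_w>0$ would give $o+w\in P+p$, that is, $n_w(p)=1$. Likewise $\mu_w<0$ would give $n_w(q)=0$. So all $\mu_w$ vanish and $c\in G$.

Since $c$ is the centre of the face $(P+p)\cap(P+q)\supset G$, this face is $G$. Reflection in $c$ therefore belongs to $\Gamma$, and it exchanges $p$ and $q$. Again $g(p)=g(q)$. ∎

## 5. Proof of Theorem A

Assume (H1) and (H2). Call the pair of directions $\{v,w\}$ of a parallelogram *free* if neither $v\to w$ nor $w\to v$, and *crossed* if both hold. We use three observations.

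- **(S1)** If $v,w$ are directions of a cell, and $w$ splits it but $v$ does not, then $v\to w$.
- **(S2)** Let $v\to w$ be directions of a box of rank at least 3. Then $\{v,v'\}$ is free for every direction $v'\ne v,w$ of the box, and $w\to v'$ holds for no direction $v'$ of the box. In particular, the box has no crossed pair.
- **(S3)** A cell split by two directions is a box.

Here (S1) follows from Lemma 1(c) and (d), and (S2) follows from (H1). For (S3), suppose the cell is split by $w,w'$ and contains a triangle with side $v$. It then contains a cube with directions $v,w,w'$, where $v\to w$ and $v\to w'$. This contradicts (H1).

**Lemma 7.** *A gauge on a cell $D$ takes a single value on all edges whose direction does not split $D$.*

*Proof.* By Lemma 1(c), we may assume that no direction splits $D$. We must then show that the gauge $x$ is constant. For rank at most 3 this follows by inspection from (F1). So let the rank be $k\ge4$.

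Call a parallelogram of $D$ *bad* if $x$ is not constant on it. Any two edges are joined by a chain of rank 2 subcells, so it suffices to show that none is bad. A bad parallelogram is not the base of a pyramid in $D$.

*No free parallelogram is bad.* If $\Pi$ is free and bad, every rank 3 subcell containing it is a cube, whose face opposite to $\Pi$ is again bad. Consider the faces of the tiling that correspond to the bad translates of $\Pi$ in $D$. They are full-dimensional in $H=\operatorname{aff}G(\Pi)$, and each of their facets through $G(D)$ is shared by two of them. So they cover a neighbourhood in $H$ of a relative interior point of $G(D)$.

By Lemma 2(c), every tile of $D$ meets the relative interior of one of these faces. Hence every vertex of $D$ lies in a translate of $\Pi$ in $D$. The directions of $\Pi$ then split $D$, a contradiction.

*The remaining parallelograms.* Fix an edge $e$ of direction $w$. Form the graph of rank 2 subcells containing $e$, joining two when they lie in a common rank 3 subcell. This is the graph of a $(k-2)$-polytope, so it is 2-connected. By Lemma 1(d), one of its vertices is a triangle.

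Let $\mathcal B$ be the set of bad parallelograms at $e$ whose other direction $v$ satisfies $v\to w$. Consider a step in the graph starting in $\mathcal B$.

- A step through a prism with axis $w$ stays in $\mathcal B$.
- A step through a cube with directions $v,v',w$ also stays in $\mathcal B$. Indeed, $\{v,v'\}$ is free by (S2), so its face is not bad. The face $\{v',w\}$ is then bad, hence not free, and $v'\to w$ by (S2).
- The only other possibility is a step through a prism with axis $v$.

Call a bad parallelogram *special* if it lies in prisms of $D$ with both possible axes. Suppose $\mathcal B$ has a component with at least two members. By 2-connectedness, at least two of its members have neighbours outside $\mathcal B$. Each of these is crossed, so it lies in no cube. It is therefore joined to the rest of the component by a prism with axis $w$, and is special.

These two special parallelograms have different second directions, because $D$ cannot contain three points $a-v,a,a+v$.

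Any bad parallelogram lies in a prism or a cube of $D$. It therefore belongs to such a component for a suitable $e$, so special parallelograms exist. A special parallelogram belongs to such a component for each of its two directions. Thus the special parallelograms give a nonempty subgraph of the crossing graph with minimum degree at least 2. This contradicts (H2). ∎

We now prove, by induction on the rank, that every cell has a scaling. The same argument then gives a scaling of the tiling.

Ranks at most 4 are covered by (F1) and Theorem C. So let $M$ be the link of a cell $D$ of rank $m+1\ge5$, or the tiling. For a cell, we may assume that no direction splits $D$. For the tiling, we may assume $m=d\ge5$, by [D].

By induction, systems on $M$ exist. By Lemma 7, a jump $j_E$ depends only on the direction of an edge, so we write $j_E(w)$. We will make all jumps constant and apply Lemma 3.

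### Step 0: some node $Q$ is a box

In the case of the tiling, $P$ contains the parallelepiped $G(Q)-\operatorname{conv}Q$ and lies between its facet hyperplanes. So $P$ is a parallelepiped, and we are done.

In the case of a link, use the notation of Lemma 2. The face $G(D)$ is a facet of $C$. For $p\in D\setminus Q$, the set $(P+p)\cap H$ is full-dimensional in $H$, contains $G(D)$, and misses the relative interior of $C$. So it contains all points of $H$ just beyond a relative interior point of $G(D)$. The tiles of $Q$ do not contain these points.

Hence $D'=D\setminus Q$ is a cell, and its face contains an open subset of $H$. If $t$ is a direction of $D'$, then $n_t=\sum_{w\in W}n_t(w)n_w$. Since $|n_w(t)|\le1$, we get $1\le\sum|n_t(w)|$. By Lemma 2(a), $t$ is a direction of $Q$.

So $D'$ has no triangles, and $t$ would split both $D'$ and $Q$, hence $D$. Therefore $D'$ has no edges, and $D'=\{p\}$.

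An arc containing $p$ has an odd number of vertices, so no direction splits it and its jump is constant. The other arcs are the facets of the box $Q$; orient them away from the node $Q$. If two of them, $E$ and $E'$, meet in a ridge of $Q$, then (2) shows that $j_E-j_{E'}$ is constant on that ridge.

Since $m\ge4$, the difference $j_E(u)-j_E(v)$ is therefore the same for all facets $E$ having directions $u,v$. Any three directions occur in a common facet, so these differences have the form $h(u)-h(v)$. Adding $h$ to $x_Q$ makes all jumps constant.

From now on, no node is a box. By (S3), each node is split by at most one direction. Choose the system $\Gamma$-invariant. This is possible by averaging, since stabilizers of nodes have order at most 2.

### Step 1: free pairs

*For any invariant system, $j_E(u)=j_E(v)$ whenever the arc $E$ has a free pair of directions $\{u,v\}$.*

Put $W=\{u,v\}$. If an arc has both directions but is not $W$-split, then neither splits it, by (S1). In that case $j_E(u)=j_E(v)$ by Lemma 7.

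Put $z(E)=j_E(u)-j_E(v)$ on $W$-split arcs, and $z=0$ elsewhere. By (2), Lemma 6 applies. No node is $W$-split, so $g=0$ and hence $z=0$.

### Step 2: a cochain for each axis

Suppose $w$ splits the arc $E$, and $v\to w$ for some direction $v$ of $E$. Then $j_E$ takes a single value on all directions other than $w$. If $E$ contains a triangle, this follows from (S3) and Lemma 7. If $E$ is a box, it follows from (S2) and Step 1.

For such arcs put
$$z_w(E)=j_E(w)-j_E(v),$$
and put $z_w=0$ on all other arcs. If $z_w(E)\ne0$, then $v'\to w$ for every direction $v'\ne w$ of $E$. This follows from (S1) if $E$ contains a triangle, and from (S2) and Step 1 if it is a box.

*We claim that $\delta z_w(R)=0$ for every polygon $R$ split by $w$.*

Suppose not, and choose a direction $v\ne w$ of $R$. Since $z_w$ is nonzero on some arc of $R$, we have $v\to w$. On each arc $E$ of $R$ we have $z_w(E)=j_E(w)-j_E(v)$, except possibly when $v$ splits $E$ and $w$ does not.

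By (2), this exception must occur. Then $\{v,w\}$ is crossed, by (S1), and both directions split $R$. By (S2) and (S3), $R$ is a parallelogram. In particular $m=4$, so $M$ is a link.

By (S2), no arc of $R$ is a cube. So on every arc of $R$,
$$j_E(w)-j_E(v)=z_w(E)-z_v(E).$$
By (2), $\delta z_v(R)=\delta z_w(R)\ne0$.

Let $e$ be an edge of $R$ of direction $w$. It corresponds to a 3-dimensional face of $M$. Since $\delta\delta z_w=0$, another polygon $R'\supset e$ has $\delta z_w(R')\ne0$. It is a subcell of an arc split by $w$, so $w$ splits it.

By the argument just given, $R'$ is a crossed parallelogram, with directions $v',w$, and $\delta z_{v'}(R')\ne0$. As in Lemma 7, $v'\ne v$. Continuing in this way gives an infinite walk without backtracking in the crossing graph. This contradicts (H2) and proves the claim.

### Step 3: correcting the system

Lemma 6 now gives a function $g_w$ for each $z_w$. Whenever $w$ splits a node $A$, subtract $g_w(A)$ from $x_A$ on the edges of direction $w$. The result is again an invariant system, so Step 1 applies to it.

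Let $w$ split an arc $E$ that has a direction $v\to w$. Then $v$ splits neither end node of $E$. Otherwise $w$ would not split that node, so $w\to v$ by (S1). Moreover $E$ would be a box by (S3), contrary to (S2). Hence the new value of $j_E(w)-j_E(v)$ is
$$z_w(E)-\delta g_w(E)=0.$$

All new jumps are now constant. For an arc with no splitting direction, this is Lemma 7. For an arc with a triangle and a splitting direction, it follows from Lemma 7, (S1), (S3) and the last formula. In a box, every pair of directions is covered by Step 1 or by the last formula.

Lemma 3 completes the induction and gives a scaling of the tiling. By (F2), Theorem A follows. ∎

## 6. Proof of Theorem B

We may assume $d\ge3$. Fix a Euclidean structure and write $P=\{y:\langle\nu_F,y\rangle\le1\}$, with one vector $\nu_F$ for each facet $F$. Let $|G|$ denote the volume of a face $G$ in its own dimension.

Call a ridge $R=F\cap F'$ *hexagonal* if its cell is a triangle. For every ridge put $c_R=1/\|\nu_F\wedge\nu_{F'}\|$.

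For a hexagonal ridge, let $\xi^0(F,F')=x(F')-x(F)$, where $x$ is a scaling of its triangle. Choose a function $f$ on the facets that minimizes
$$\sum_{R\text{ hexagonal}}c_R|R|\,\xi(F,F')^2,\qquad\text{where }\xi(F,F')=\xi^0(F,F')-f(F')+f(F).$$
By averaging, we may take $f(-F)=f(F)$. Put $\xi=0$ on the other ridges. Minimality gives
$$\sum_{R=F\cap F'}c_R|R|\,\xi(F,F')=0\quad\text{for each facet }F.\tag{8}$$
We show that $\xi=0$. Then $f$, extended by translation, is a scaling of the tiling.

### Deforming the facets

For each facet $F$, let
$$F(\varepsilon)=\{y\in\operatorname{aff}F:\ \langle\nu_{F'},y\rangle\le1+\varepsilon\,\xi(F,F')\text{ for all }F'\text{ adjacent to }F\},$$
and put $V_F(\varepsilon)=|F(\varepsilon)|$.

The first variation of the volume of a polytope is the sum of its facet volumes times their normal speeds. Inequalities that do not define facets contribute nothing. Here $R$ moves inside $\operatorname{aff}F$ with speed $\|\nu_F\|c_R\,\xi(F,F')$. So
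$$V_F'(\varepsilon)=\|\nu_F\|\sum_{R\subset F}c_R\,\xi(F,F')\,|R_F(\varepsilon)|,$$
where $R_F(\varepsilon)$ is the facet of $F(\varepsilon)$ corresponding to $R$.

By (8), $V_F'(0)=0$. By the Brunn–Minkowski inequality, $V_F^{1/(d-1)}$ is concave. Hence $V_F''(0)\le0$.

Let $G$ be a $(d-3)$-face of $P$. We use the following vectors in the 3-space orthogonal to $G$:

- $o_G$ is the orthogonal projection of $G$, so $\langle\nu_F,o_G\rangle=1$ for all $F\supset G$.
- For a ridge $R\supset G$, $\tau_{R,G}$ is the outer unit normal of $G$ in $R$.
- For a facet $F\supset G$, $a_F$ is the velocity of $\operatorname{aff}G$ in the family $F(\varepsilon)$. Thus $\langle\nu_F,a_F\rangle=0$, and $\langle\nu_{F'},a_F\rangle=\xi(F,F')$ for the two neighbours $F'$ of $F$ at $G$.

Applying the first variation formula to each $R_F(\varepsilon)$ gives
$$0\ \ge\ \sum_F\frac{V_F''(0)}{\|\nu_F\|}=\sum_G|G|\,q_G,\qquad q_G=\sum_{R=F\cap F'\supset G}c_R\,\xi(F,F')\,\langle a_F-a_{F'},\tau_{R,G}\rangle.\tag{9}$$
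We compute $q_G$ for each of the four possible cells of $G$. Write $\xi_R^2=\xi(F,F')^2$.

**Cube.** No ridge at $G$ is hexagonal, so $q_G=0$.

**Prism.** There is one hexagonal ridge $R=F\cap F'$ at $G$, and the third facet is $F_w$, where $w$ is the axis. We have $a_F-a_{F'}=\xi(F,F')\,b$, where $b$ is determined by $\langle\nu_F,b\rangle=\langle\nu_{F'},b\rangle=1$ and $n_w(b)=0$. So $q_G=c_R\xi_R^2\langle b,\tau_{R,G}\rangle$.

If $T$ is the cell of $R$, then $G-w$ has cell $(T-w)\cup T$. It is therefore another facet of $R$, with the same volume, the same $b$ and the opposite normal. Hence the prism terms in (9) cancel in pairs.

**Tetrahedron or octahedron.** We claim that
$$q_G\ \ge\ \sum_{R\supset G}c_R\,\xi_R^2\,\langle o_G,\tau_{R,G}\rangle.\tag{10}$$
Index the three or four facets at $G$ cyclically. By (F1), there are numbers $x_i$ with $\xi(F_i,F_{i+1})=x_{i+1}-x_i$.

Put $y_i=a_{F_i}+x_io_G$. Then $\langle\nu_l,y_i\rangle=x_l$ for $l=i-1,i,i+1$. So $y_i-y_{i+1}=\kappa_i\tau_i$ for some real $\kappa_i$, where $\tau_i$ and $c_i$ refer to the ridge $F_i\cap F_{i+1}$. The left side of (10) minus the right side is
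$$\sum_ic_i\kappa_i(x_{i+1}-x_i).\tag{11}$$
With three facets all the $y_i$ coincide, so (11) vanishes.

With four facets, put $\ell_i=|\det(\nu_{i+1},\nu_{i+2},\nu_{i+3})|$. Then $\sum(-1)^i\ell_i\nu_i=0$, and pairing with $o_G$ gives $\ell_1+\ell_3=\ell_2+\ell_4$. Put $\Delta=\sum(-1)^i\ell_ix_i$. Pairing the same dependence with $y_i$ gives
$$\langle\nu_{i+2},y_i-y_{i+1}\rangle=-(-1)^i\Delta/\ell_{i+2}.$$
Also $\langle\nu_{i+2},\tau_i\rangle=c_i\ell_{i+3}$. Hence $c_i\kappa_i=-(-1)^i\Delta/(\ell_{i+2}\ell_{i+3})$, and (11) equals
$$\frac{\Delta}{\ell_1\ell_2\ell_3\ell_4}\sum_i(-1)^i\ell_i\ell_{i+1}(x_i-x_{i+1})=\frac{(\ell_1+\ell_3)\,\Delta^2}{\ell_1\ell_2\ell_3\ell_4}\ \ge0.$$
This proves (10).

### Conclusion

There are no pyramids, so (9) and (10) give
$$0\ge\sum_{R\text{ hexagonal}}c_R\,\xi_R^2\,S_R,\qquad S_R=\sum_G|G|\,\langle o_G,\tau_{R,G}\rangle,$$
where $G$ runs over the facets of $R$ whose cells are not prisms.

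The vectors $|G|\,\tau_{R,G}$ sum to zero over all facets of $R$, by Minkowski's relation. They also sum to zero over the prism facets, by the pairing above. So, for any relative interior point $y$ of $R$,
$$S_R=\sum_G|G|\,\langle o_G-y,\tau_{R,G}\rangle=\sum_G|G|\operatorname{dist}(y,\operatorname{aff}G).$$
Thus $S_R\ge0$, with equality only if every facet of $R$ has a prism as its cell. It follows that $\xi$ vanishes on all hexagonal ridges, except possibly those of this last kind.

Let $R$ be such a ridge, with triangle $T$. Let $Z\supset P$ be the set defined by $|n_w|\le\frac12$, where $w$ runs over the axes of these prisms. Then $R=Z\cap\operatorname{aff}R$, and all these $n_w$ vanish on $\operatorname{span}T$.

For a facet $F_u\supset R$, the set $Z\cap\operatorname{aff}F_u$ is therefore a cylinder. Both $R$ and the opposite ridge $u-R$ of $F_u$ are full cross-sections of it. So $F_u$ is the part of the cylinder between them. Its other ridges are the $F_u\cap F_{\pm w}$, and these are not hexagonal because $n_w(u)=0$.

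The same applies to every ridge of $P$ whose cell is a translate of $\pm T$. Hence the six facets with the directions of $T$ form a whole component of the graph of hexagonal adjacencies, and this component is a 6-cycle. On it, $\xi^0$ is the coboundary of a scaling of $T$, so $\xi=0$ there by minimality.

Thus $\xi=0$ everywhere, and Theorem B follows from (F2). ∎
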